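\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Isomorphic closed subideals of algebras of bounded operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tylli and Wirzenius showed that on certain direct sums $Z_p$ the compact operators contain
a continuum of closed subideals $\mathcal I_A$ of $\mathcal L(Z_p)$, indexed by the non-empty
proper subsets $A$ of $\mathbb N$, any two of which are isomorphic as Banach algebras.
We give a short and self-contained proof of their theorem. The subideal $\mathcal I_A$ is determined
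by a splitting of $Z_p$ into three summands whose isomorphism types do not depend on $A$,
so that a single block diagonal operator conjugates $\mathcal I_A$ onto $\mathcal I_B$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\mathcal L(X)$ denote the Banach algebra of bounded linear operators on a Banach space $X$.
Johnson and Schechtman \cite[Added in Proof]{JS21} noted that \textit{a closed ideal of $\mathcal L(X)$
is determined, among the closed ideals of $\mathcal L(X)$, by its isomorphism class as a Banach algebra}.
This is a consequence of a theorem of Chernoff \cite[Corollary 3.2]{Ch73}.

The situation changes for ideals of ideals. A closed ideal $\mathcal J$ of a closed ideal $\mathcal I$ of
$\mathcal L(X)$ is called a closed \textit{$\mathcal I$-subideal} of $\mathcal L(X)$, and it is \textit{non-trivial}
unless it is itself an ideal of $\mathcal L(X)$. The study of subideals goes back to Fong and Radjavi \cite{FR83},
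and the name to Patnaik and Weiss \cite{PW13}. In response to a question of Schechtman, Tylli and Wirzenius
\cite[Theorem 2.1]{TW24} proved that the non-trivial closed subideals
$\mathcal I_A$, $\emptyset \neq A \varsubsetneq \mathbb N$, from their earlier paper \cite{TW22} are
all isomorphic as Banach algebras, provided that one of the underlying spaces is isomorphic to its own $\ell^p$-sum.
They added further subideals to this isomorphism class in \cite{TW25}.

The argument in \cite{TW24}, which is the only one known to us, constructs four kinds of
isomorphisms and checks their effect on the entries of an operator matrix. These are then composed
in three different ways, according to whether $A$ is finite, cofinite or neither.
In Section \ref{iso} we prove the full theorem with one isomorphism and no cases.
The point is to replace, at the outset, the entrywise conditions that define $\mathcal I_A$ by a single
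condition on a block. The individual coordinates, and with them the cardinality of $A$, then play no further role.
Section \ref{nontrivial} is not needed for this. It verifies for completeness the known fact that the
$\mathcal I_A$ are distinct non-trivial closed subideals.

Our notation follows \cite{TW24}, and we refer to \cite{LT77} for Banach space theory. Scalars are real or complex.
The compact operators $X \to Y$ are denoted by $\mathcal K(X,Y)$, and the approximable operators, that is,
the norm limits of bounded finite rank operators, by $\mathcal A(X,Y)$. The approximation property is
abbreviated A.P. The symbols $\approx$ and $\cong$ stand for isomorphism of Banach spaces and of
Banach algebras, respectively. Finally, $\ell^p(C,X)$ is the $\ell^p$-sum of copies of $X$ indexed by the set $C$.

\section{Banach algebra isomorphisms between the subideals $\mathcal I_A$}\label{iso}

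We begin with the construction from \cite{TW22}. Given Banach spaces $X$, $Y$ and $1 < p < \infty$, let
\begin{equation}\label{sum}
Z_p := \big(Y \oplus X \oplus X \oplus \cdots\big)_{\ell^p},
\end{equation}
where $Y$ has index $0$ and the copies of $X$ have indices in $\mathbb N = \{1,2,\ldots\}$.
Let $P_k$ and $J_k$ be the projection and the inclusion belonging to the summand with index $k$.
For $\emptyset \neq A \varsubsetneq \mathbb N$ put
\begin{equation}\label{id}
\mathcal I_A := \big\{S \in \mathcal K(Z_p) : P_0SJ_k \textrm{ is approximable for every } k \in A \cup \{0\}\big\}.
\end{equation}
Two hypotheses are made in \cite{TW24}:
\begin{gather}
X \textrm{ has the A.P.\ and } \mathcal A(X,Y) \neq \mathcal K(X,Y), \label{pair}\\
X \approx \ell^p(\mathbb N,X). \label{extra}
\end{gather}
The first one ensures that the $\mathcal I_A$ are distinct non-trivial closed $\mathcal K(Z_p)$-subideals of
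$\mathcal L(Z_p)$, see Proposition \ref{known}. The isomorphisms come from the second one alone.

\begin{theorem}[Tylli and Wirzenius]\label{main}
Let $1 < p < \infty$, and suppose that the space $X$ in \eqref{sum} satisfies \eqref{extra}.
For any $\emptyset \neq A, B \varsubsetneq \mathbb N$ there is a linear isomorphism $U \in \mathcal L(Z_p)$ with
$U\mathcal I_AU^{-1} = \mathcal I_B$. In particular, under \eqref{pair} and \eqref{extra} the non-trivial
closed subideals \eqref{id} satisfy
\[
\mathcal I_A \cong \mathcal I_B \quad \textrm{for all } \emptyset \neq A, B \varsubsetneq \mathbb N.
\]
\end{theorem}

The tools of the proof are familiar. As in \cite{TW24}, we conjugate by an operator that leaves the
$Y$-coordinate unchanged. The truncation of compact operators in Lemma \ref{block} is standard; it
appears in the proof of \cite[Lemma 4.6]{TW22} and is used for one of the special cases in \cite{TW24}.
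The reindexing in \eqref{absorb} is the device behind Pe{\l}czy\'nski's decomposition method \cite{Pe60}.

Write $A^c = \mathbb N \setminus A$ and group the coordinates of $Z_p$ as
\begin{equation}\label{split}
Z_p = Y \oplus \ell^p(A,X) \oplus \ell^p(A^c,X).
\end{equation}
Let $Q_A \in \mathcal L(Z_p)$ be the projection onto the first two summands along the third.

\begin{lemma}\label{block}
$\mathcal I_A = \{S \in \mathcal K(Z_p) : P_0SQ_A \textrm{ is approximable}\}$.
\end{lemma}

\begin{proof}
Let $S \in \mathcal K(Z_p)$ and $T = P_0SQ_A$. The operator $TJ_k$ equals $P_0SJ_k$ for $k \in A \cup \{0\}$
and vanishes for the other $k$. So $S \in \mathcal I_A$ if and only if every $TJ_k$ is approximable,
which is certainly the case if $T$ is approximable.

Conversely, if every $TJ_k$ is approximable, then so is $TR_n$, where $R_n = \sum_{k=0}^n J_kP_k$.
Since $p > 1$, the dual $Z_p^*$ is an $\ell^{p'}$-sum with $p' < \infty$. Its coordinate projections $R_n^*$
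have norm at most $1$ and tend pointwise to the identity, hence uniformly on compact sets.
As $T^*$ is compact,
\[
\Vert T - TR_n \Vert = \Vert T^* - R_n^*T^* \Vert \to 0.
\]
Thus $T$ is approximable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\emptyset \neq C \subset \mathbb N$, then $C \times \mathbb N$ is countably infinite.
Applying one fixed isomorphism from \eqref{extra} in every coordinate, and then reindexing, we get
\begin{equation}\label{absorb}
\ell^p(C,X) \approx \ell^p\big(C,\ell^p(\mathbb N,X)\big) = \ell^p(C \times \mathbb N,X) \approx \ell^p(\mathbb N,X).
\end{equation}
The sets $A$, $B$, $A^c$ and $B^c$ are non-empty, so there are linear isomorphisms
$U_1: \ell^p(A,X) \to \ell^p(B,X)$ and $U_2: \ell^p(A^c,X) \to \ell^p(B^c,X)$. The isomorphism
\[
U = I_Y \oplus U_1 \oplus U_2 : Z_p \to Z_p
\]
carries the splitting \eqref{split} for $A$ to that for $B$, and $P_0U = P_0$, $U^{-1}Q_B = Q_AU^{-1}$. Hence
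\[
P_0(USU^{-1})Q_B = (P_0SQ_A)U^{-1}, \quad S \in \mathcal L(Z_p).
\]
Composing with an isomorphism affects neither compactness nor approximability, so Lemma \ref{block} shows that
$USU^{-1} \in \mathcal I_B$ if and only if $S \in \mathcal I_A$. Therefore the inner automorphism
$S \mapsto USU^{-1}$ of $\mathcal L(Z_p)$ maps $\mathcal I_A$ onto $\mathcal I_B$.
\end{proof}

\begin{remarks}\label{rem}
(i) The proof gives a bound that is independent of $A$ and $B$. Let $V: X \to \ell^p(\mathbb N,X)$ be the
isomorphism used above, and put $d = \Vert V \Vert \, \Vert V^{-1} \Vert$. If $V_C$ denotes the composite map in
\eqref{absorb}, then $\Vert V_C^{\pm 1} \Vert = \Vert V^{\pm 1} \Vert$. The choice $U_1 = V_B^{-1}V_A$ and
$U_2 = V_{B^c}^{-1}V_{A^c}$ yields $\Vert U^{\pm 1} \Vert \le d$, so the isomorphism
$\mathcal I_A \to \mathcal I_B$ and its inverse have norm at most $d^2$.

\smallskip

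(ii) We recall from \cite{TW24} why \eqref{pair} and \eqref{extra} can hold together. There is a space $W$ with the
A.P.\ whose dual fails it \cite[Theorem 1.e.7]{LT77}, and for such a $W$ there is a space $Y$ with
$\mathcal A(W,Y) \neq \mathcal K(W,Y)$ \cite[Theorem 1.e.5]{LT77}. The space $X = \ell^p(\mathbb N,W)$ has the A.P.,
contains $W$ as a complemented subspace and is isometric to $\ell^p(\mathbb N,X)$, so both conditions are met.
Here one may take $d = 1$ in (i), and the algebras $\mathcal I_A$ are isometrically isomorphic.
\end{remarks}

\section{Non-triviality of the closed $\mathcal K(Z_p)$-subideals}\label{nontrivial}

The following properties are due to Tylli and Wirzenius \cite[Theorem 4.5 and Remark 4.8]{TW22}, see also
\cite[Remarks 6.2]{W23}, and they are quoted without proof in \cite{TW24}. They also follow quickly from Lemma \ref{block}.

\begin{prop}\label{known}
Let $1 < p < \infty$ and assume \eqref{pair}. For $\emptyset \neq A \varsubsetneq \mathbb N$ the set $\mathcal I_A$ is a
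closed ideal of $\mathcal K(Z_p)$ but not an ideal of $\mathcal L(Z_p)$. Different sets $A$ give different subideals.
\end{prop}

\begin{proof}
Put $E = J_0P_0$ and let $T \in \mathcal K(Z_p)$. The contractions $R_n$ tend pointwise to the identity $I$,
so $R_nT \to T$ in norm. Each $P_kT$ with $k \ge 1$ is approximable, being a compact operator into a space with the A.P.
It follows that
\begin{equation}\label{rows}
(I-E)T = \lim_{n \to \infty} \sum_{k=1}^n J_kP_kT \in \mathcal A(Z_p), \quad T \in \mathcal K(Z_p).
\end{equation}
Lemma \ref{block} therefore takes the form $\mathcal I_A = \{S \in \mathcal K(Z_p) : SQ_A \in \mathcal A(Z_p)\}$,
and this is a closed left ideal of $\mathcal L(Z_p)$. For $S \in \mathcal I_A$ and $T \in \mathcal K(Z_p)$,
the identity $E = Q_AE$ and \eqref{rows} give
\[
ST = (SQ_A)ET + S(I-E)T \in \mathcal A(Z_p) \subset \mathcal I_A.
\]
So $\mathcal I_A$ is a closed ideal of $\mathcal K(Z_p)$.

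Finally, fix $K \in \mathcal K(X,Y) \setminus \mathcal A(X,Y)$. By \eqref{id}, for $k \in \mathbb N$ the operator
$J_0KP_k$ belongs to $\mathcal I_A$ exactly when $k \notin A$, so $\mathcal I_A$ determines $A$.
If $k \in A^c$ and $l \in A$, then $J_0KP_k \in \mathcal I_A$ while $(J_0KP_k)(J_kP_l) = J_0KP_l \notin \mathcal I_A$.
Thus $\mathcal I_A$ is not a right ideal of $\mathcal L(Z_p)$.
\end{proof}

\end{document}
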